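# An elementary proof of scattering for the three-dimensional Hartree equation at positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadama proved that linearly stable homogeneous states of the Hartree equation for infinitely many particles in $\mathbb R^3$ are asymptotically stable, at the critical regularity and the sharp Schatten exponent. We give a short proof of this theorem. It uses the ordinary Strichartz, Sobolev and Hardy–Littlewood–Sobolev inequalities, and quotes no estimate for orthonormal systems or density matrices. The main step is a fixed-time dispersive estimate that follows from Galilean invariance and Young's inequality.

## 1. Introduction

On $L^2(\mathbb R^3)$ let $D=-i\nabla$, $U(t)=e^{it\Delta}$, $\Lambda=\langle D\rangle^{1/2}$ and $\gamma_f=f(D)$. Write $\mathfrak S^\alpha$ for the Schatten classes, $\|Q\|_{\mathcal H^{1/2,\alpha}}=\|\Lambda Q\Lambda\|_{\mathfrak S^\alpha}$, and $\rho(Q)(x)=Q(x,x)$. A perturbation $Q$ of the stationary state $\gamma_f$ of the Hartree equation satisfies

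$$
i\partial_tQ=[-\Delta+w*\rho(Q),\ \gamma_f+Q],\qquad Q(0)=Q_0. \tag{1}
$$

The linear response operator is

$$
\mathcal Lg(t)=\rho\Big(i\int_0^tU(t-s)\,[w*g(s),\gamma_f]\,U(s-t)\,ds\Big).
$$

**Theorem.** *Let $\hat w\in L^\infty$, $f\in L^1$ and $\langle\xi\rangle^2f\in L^\infty$. Assume that $1+\mathcal L$ has a bounded inverse on $L^2(\mathbb R\times\mathbb R^3)$. There is $\varepsilon_0>0$ such that, if $\|Q_0\|_{\mathcal H^{1/2,3/2}}\le\varepsilon_0$, then (1) has exactly one solution with*

$$
Q\in C(\mathbb R;\mathcal H^{1/2,2}),\qquad \rho(Q)\in L^2(\mathbb R;H^{1/2}).
$$

*Moreover, $U(-t)Q(t)U(t)$ converges in $\mathcal H^{1/2,3}$, and hence in $\mathfrak S^3$, as $t\to\pm\infty$.*

We do not assume that $\mathcal L$ itself is bounded, or that $Q_0$ is self-adjoint. Uniqueness holds in the whole stated class, without smallness.

### Previous results

Lewin and Sabin [LS] formulated the problem and proved scattering in two dimensions. Chen, Hong and Pavlović [CHP] treated $d\ge3$ for regular $f$ and $w$. Collot and de Suzzoni [CS] allowed measure potentials in a formulation by random fields.

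Hadama [H, Theorem 1.2] proved the theorem above for finite measures $w$ and $\langle\xi\rangle^2f\in L^1\cap L^\infty$, with scattering in $\mathfrak S^3$. For suitable $w$ this includes the Fermi gas at zero temperature [H2]. That proof uses the orthonormal Strichartz estimates of [FLLS, FS, BHLNS], the density estimates of [CHP], the Gohberg–Kreĭn theorem, and a multilinear Christ–Kiselev lemma. It obtains the half derivative by multilinear interpolation of each term of the Dyson series.

Borie, Hadama and Sabin [BHS] gave a second proof, valid for all $d\ge3$. It combines orthonormal Strichartz estimates with fractional Leibniz rules for density matrices and Christ–Kiselev lemmas in Schatten spaces. For $d=3$ it gives scattering in $\mathcal H^{1/2,3}$. Their main theorem assumes $\sup_{|\omega|=1}\int_0^\infty t|\hat f(t\omega)|\,dt<\infty$, which fails for the three-dimensional Fermi gas at zero temperature. These are the only two proofs I know.

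### What is new

The contribution is the proof, which is written for $d=3$ and needs none of the results just listed. As a by-product, the theorem contains that of [H] and has the stronger scattering norm of [BHS]. There are three ingredients.

1. A dispersive estimate (Lemma 3) controls the whole nonlinear response of $\gamma_f$. The quadratic term needs no separate treatment, and no cancellation is used.
2. The same estimate, inserted in a cubic trace, yields the sharp Schatten exponent (Lemma 5).
3. One bilinear estimate for operator paths of finite quadratic variation (Proposition 6) then controls the contribution of $Q_0$.

Several ideas are borrowed. Solving first for the density comes from [LS]. Viewing a square root of $\gamma_f$ as a Hilbert-valued wave is a deterministic form of the approach of [dS, CS], and the Galilean formula for its response appears in [CS]. Traces of integer powers are combined with Hardy–Littlewood–Sobolev inequalities in [FLLS]. The Hilbert–Schmidt computation in Lemma 5 is the one behind the bilinear estimates of [B, CHP]. The approximation by step functions, with two bounds played against each other, follows [KT, HHK].

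## 2. Preliminaries

We work on $t\ge0$. Negative times are treated identically, since $\mathcal L$ does not couple the two half-lines. Constants may depend on $f$ and $w$. Put

$$
\mathcal DF(t)=-i\int_0^tU(t-s)F(s)\,ds .
$$

### Standard facts

Besides Hölder's inequality in Schatten classes, we use the following.

* **Strichartz estimates** [C, Theorem 2.3.3]:
$$
\|U\phi\|_{L^4_tL^3_x}\lesssim\|\phi\|_2,\qquad
\|\mathcal DF\|_{L^4_tL^3_x}+\Big\|\int U(-s)F(s)\,ds\Big\|_2\lesssim\|F\|_{L^{4/3}_tL^{3/2}_x}. \tag{2}
$$
* **Hardy–Littlewood–Sobolev (HLS):** on $\mathbb R$, convolution with $|t|^{-3/4}$ maps $L^2$ to $L^4$ and $L^{4/3}$ to $L^2$.
* **Sobolev embedding** [BL, Chapter 6]: $B^{1/2}_{q,2}(\mathbb R^3)\subset L^s$ if $2\le s<\infty$ and $0\le\frac1q-\frac1s\le\frac16$.
* **Jensen's inequality:** if $C\ge0$ is bounded, $P$ is an orthogonal projection and $PCP$ is compact, then
$$
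\operatorname{Tr}(PCP)^{3/2}\le\operatorname{Tr}PC^{3/2}P. \tag{3}
$$
This follows by summing $\langle\phi,C\phi\rangle^{3/2}\le\langle\phi,C^{3/2}\phi\rangle$ over an orthonormal eigenbasis of $PCP$ in the range of $P$.

### Kernels, densities and solutions

We identify an operator $u$ with its kernel $u(x,y)$, viewed as a function of $x$ with values in $L^2_y$. We write

$$
|u|(x)=\|u(x,\cdot)\|_{L^2_y},\qquad \|u\|_q=\big\||u|\big\|_{L^q_x},\qquad
\rho(uv^*)(x)=\int u(x,y)\overline{v(x,y)}\,dy .
$$

Thus $\|u\|_2=\|u\|_{\mathfrak S^2}$ and $|\rho(uv^*)|\le|u||v|$. Schatten norms always carry the symbol $\mathfrak S$. For bounded $A$ we have $|uA|\le\|A\|\,|u|$, with equality if $A$ is unitary. For a Fourier multiplier, $|b(D)|$ is the constant $(2\pi)^{-3/2}\|b\|_2$.

For a general time-dependent kernel, $\rho(Q)$ is the restriction to the diagonal. That is, $h\mapsto Q(t,x+h,x)$ should have a continuous version with values in $L^1_{\rm loc}(dt\,dx)$, and $\rho(Q)$ is its value at $h=0$. If $Q=uv^*$ with $|u|,|v|\in L^2_{\rm loc}(dt\,dx)$, continuity of translations shows that this density exists and is given by the formula above.

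Given a potential $V$, put $\tilde V(t)=U(-t)V(t)U(t)$ and $\Gamma(t)=\gamma_f+U(-t)Q(t)U(t)$. Equation (1) means that, with $V=w*\rho(Q)$,

$$
i\dot\Gamma=[\tilde V,\Gamma],\qquad\Gamma(0)=\gamma_f+Q_0 \tag{4}
$$

holds in time-integrated form, weakly as an identity of operators $H^{1/2}\to H^{-1/2}$. This makes sense because $V(t)\in H^{1/2}\subset L^3$.

### Half a derivative

Let $\tau_hu(x)=u(x+h)$ for functions and $\tau_hu(x,y)=u(x+h,y+h)$ for kernels. Then $\tau_h$ commutes with $U(t)$, respects the products $Vu$ and $\rho(uv^*)$, and *fixes every Fourier multiplier*. With $\delta_h=\tau_h-1$, define for both functions and kernels

$$
\|u\|_{B_q}=\|u\|_q+\Big(\int_{\mathbb R^3}\|\delta_hu\|_q^2\,\frac{dh}{|h|^4}\Big)^{1/2}.
$$

For functions, $B_q=B^{1/2}_{q,2}$ and $B_2=H^{1/2}$. The Sobolev embedding also holds for kernels, because $\big|\delta_h|u|\big|\le|\delta_hu|$.

If $\hat u(\xi,\eta)$ is the kernel of $u$ in Fourier variables, Plancherel's theorem gives $\|u\|_{B_2}^2\simeq\iint\langle\xi-\eta\rangle|\hat u(\xi,\eta)|^2$. Since $\langle\xi\rangle\lesssim\langle\xi-\eta\rangle\langle\eta\rangle$,

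$$
\|\Lambda u\Lambda^{-1}\|_{\mathfrak S^2}\lesssim\|u\|_{B_2}. \tag{5}
$$

Our spaces for potentials, waves and source terms are

$$
\mathcal V=L^2_tH^{1/2},\qquad X=L^4_tB_3+L^4_tB_4,\qquad E=L^{4/3}_tB_{3/2}\cap L^{4/3}_tB_{4/3}.
$$

Since $B_{3/2}\subset L^2$, Duhamel integrals of elements of $E$ over bounded intervals converge absolutely in $L^2$, or in $\mathfrak S^2$ for kernels.

**Lemma 1.** *For functions and for kernels,*

$$
\|Vu\|_E\lesssim\|V\|_{\mathcal V}\|u\|_X,\qquad \|\rho(uv^*)\|_{\mathcal V}\lesssim\|u\|_X\|v\|_X, \tag{6}
$$

$$
\|U\phi\|_X\lesssim\|\phi\|_{B_2},\qquad \|\mathcal DF\|_X+\Big\|\int U(-s)F(s)\,ds\Big\|_{B_2}\lesssim\|F\|_E. \tag{7}
$$

*Proof.* Both products obey the rule $\delta_h(uv)=(\delta_hu)(\tau_hv)+u\,\delta_hv$. Apply Hölder's inequality, and the Sobolev embedding to the factor without $\delta_h$. This gives

$$
B_p\cdot B_q\subset B_r\qquad\text{if }p,q\in\{2,3,4\}\text{ and }0\le\tfrac1p+\tfrac1q-\tfrac1r\le\tfrac16 .
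$$

The condition holds for $p=2$, $q\in\{3,4\}$, $r\in\{\frac32,\frac43\}$, and for $p,q\in\{3,4\}$, $r=2$. Hölder's inequality in time gives (6).

For (7), apply (2) to $\phi$, $F$ and their differences, with $h$ and $y$ fixed. Then take $L^2$ norms in $(h,y)$. Minkowski's inequality puts the norms in the required order, since $\frac43,\frac32\le2\le3,4$. ∎

### The propagator

Fix a small $\delta>0$, and let $\|V\|_{\mathcal V}\le\delta$ from now on. By Lemma 1, the map $\mathcal DV:u\mapsto\mathcal D(Vu)$ has norm at most $\frac12$ on $X$. Hence

$$
S_V=\sum_{n\ge0}(\mathcal DV)^n
$$

is bounded on $X$ and is Lipschitz in $V$. For $\phi\in H^{1/2}$ define $U_V\phi=S_V(U\phi)$, and put

$$
\Omega_V(t)=U(-t)U_V(t)=1-i\int_0^tU(-s)V(s)U_V(s)\,ds .
$$

For a path $A$ in a Banach space, let

$$
\|A\|_{\rm var}=\|A(0)\|+\sup_{t_0<\dots<t_m}\Big(\sum_i\|A(t_{i+1})-A(t_i)\|^2\Big)^{1/2}.
$$

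**Lemma 2.**

*(i) As a path of bounded operators on $H^{1/2}$, $\Omega_V$ is norm continuous and has a limit as $t\to\infty$. The map $V\mapsto\Omega_V$ is bounded and Lipschitz for $\|\cdot\|_{\rm var}$.*

*(ii) On any interval $[0,T]$, equation (4) has exactly one solution that is norm continuous on both $H^{1/2}$ and $H^{-1/2}$. It is $\Gamma=\Omega_V\Gamma(0)\Omega_{\bar V}^*$.*

*Proof.* By Lemma 1, $\|\Omega_V(t)-\Omega_V(s)\|\lesssim\|1_{[s,t]}V\|_{\mathcal V}$. Likewise, the increment of $\Omega_{V_1}-\Omega_{V_2}$ over $[s,t]$ has norm at most a constant times

$$
\|1_{[s,t]}(V_1-V_2)\|_{\mathcal V}+\|1_{[s,t]}V_2\|_{\mathcal V}\|V_1-V_2\|_{\mathcal V}.
$$

The first bound gives continuity and the limit. Squaring and summing over a partition gives the rest of (i).

Write $\Omega=\Omega_V$ and $\Omega'=\Omega_{\bar V}$. For $\phi,\psi\in H^{1/2}$, the paths $\Omega\phi$ and $\Omega'\psi$ are locally absolutely continuous in $L^2$, with $i\dot\Omega=\tilde V\Omega$ and $i\dot\Omega'=\tilde V^*\Omega'$. Hence $\langle\Omega'\psi,\Omega\phi\rangle$ is constant. Both operators are close to the identity on $H^{1/2}$, so they are invertible there. Thus $\Omega^{-1}=\Omega'^*$ and $\Omega=(\Omega'^{-1})^*$ are also norm continuous on $H^{-1/2}$, and therefore bounded on $L^2$.

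The product rule holds for paths that are norm continuous on both $H^{\pm1/2}$ and have a locally integrable derivative $H^{1/2}\to H^{-1/2}$, as one sees by telescoping over a fine partition. It gives

$$
i\partial_t(\Omega^{-1}\Gamma\Omega)=\Omega^{-1}\big(i\dot\Gamma-[\tilde V,\Gamma]\big)\Omega,
$$

which proves (ii). ∎

We therefore look for $V$ such that $V=w*\rho(Q_V)$, where

$$
Q_V=\big(U_V\gamma_fU_{\bar V}^*-\gamma_f\big)+U_VQ_0U_{\bar V}^* .
$$

The next two sections estimate the densities of these two terms.

## 3. The background

**Lemma 3.** *Let $b\in L^2\cap L^\infty$, let $g\in L^2(\mathbb R^3)$ act by multiplication, and let $F\in\mathfrak S^2$. Then, for $t\ne0$,*

$$
\|U(t)\,g\,b(D)\|_4\lesssim|t|^{-3/4}\|b\|_4\|g\|_2,\qquad
\|\rho(U(t)F\,b(D)^*)\|_2\lesssim|t|^{-3/4}\|b\|_4\|F\|_{4/3}. \tag{8}
$$

*Proof.* By Plancherel's theorem in $y$ and Galilean invariance,

$$
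\begin{aligned}
(2\pi)^3\,|U(t)\,g\,b(D)|^2(x)&=\int|b(\eta)|^2\,\big|U(t)(ge^{i\eta\cdot})(x)\big|^2\,d\eta\\
&=\int|b(\eta)|^2\,\big|(U(t)g)(x-2t\eta)\big|^2\,d\eta .
\end{aligned}
$$

This is the convolution of $|U(t)g|^2$ with $|2t|^{-3}|b(\cdot/2t)|^2$. The first function has $L^1$ norm $\|g\|_2^2$. The second has $L^2$ norm $|2t|^{-3/2}\|b\|_4^2$. Young's inequality gives the first bound.

The second bound is its dual:

$$
\Big|\int\bar g\,\rho(U(t)F\,b(D)^*)\Big|=\big|\langle U(-t)\,g\,b(D),F\rangle_{\mathfrak S^2}\big|\le\|U(-t)\,g\,b(D)\|_4\|F\|_{4/3}.\qquad∎
$$

Let $Y_b(t)=U(t)b(D)$, a Fourier multiplier whose symbol has modulus $|b|$. Since $\tau_h$ fixes multipliers, (8) also applies to differences. It therefore holds with the spatial norms $L^4,L^2,L^{4/3}$ replaced by $B_4,B_2,B_{4/3}$, and with the same factor $\|b\|_4$. Integrating in time and using HLS, we obtain

$$
\|\mathcal D(VY_b)\|_X\lesssim\|b\|_4\|V\|_{\mathcal V},\qquad
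\|\rho((\mathcal DF)Y_b^*)\|_{\mathcal V}\lesssim\|b\|_4\|F\|_E. \tag{9}
$$

The series defining $U_V$ gives, term by term,

$$
U_V\,b(D)=Y_b+z_b,\qquad z_b=S_V\mathcal D(VY_b)=\mathcal D(VY_b)+\mathcal D(Vz_b). \tag{10}
$$

By (9), the map $V\mapsto z_b\in X$ is Lipschitz and vanishes at $V=0$.

**Proposition 4.** *For $V=w*g$ with $g\in\mathcal V$,*

$$
\rho(U_V\gamma_fU_{\bar V}^*-\gamma_f)=-\mathcal Lg+\mathcal N(V),
$$

*where $\mathcal N(0)=0$ and*

$$
\|\mathcal N(V_1)-\mathcal N(V_2)\|_{\mathcal V}\lesssim(\|V_1\|_{\mathcal V}+\|V_2\|_{\mathcal V})\|V_1-V_2\|_{\mathcal V}.
$$

*Proof.* Write $f=b\,\overline{b'}$ with $|b|=|b'|=|f|^{1/2}\in L^2\cap L^\infty$. As in (10), write $U_Vb(D)=Y+z$ and $U_{\bar V}b'(D)=Y'+z'$. Since $YY'^*=\gamma_f$,

$$
U_V\gamma_fU_{\bar V}^*-\gamma_f=zY'^*+Yz'^*+zz'^* .
$$

Insert the last expression of (10) in the first two terms. The part linear in $V$ is

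$$
\mathcal D(VY)Y'^*+Y\,\mathcal D(\bar VY')^*=-i\int_0^tU(t-s)[V(s),\gamma_f]U(s-t)\,ds, \tag{11}
$$

whose density is $-\mathcal Lg$. The density of the remainder is

$$
\mathcal N(V)=\rho\big(\mathcal D(Vz)Y'^*\big)+\overline{\rho\big(\mathcal D(\bar Vz')Y^*\big)}+\rho(zz'^*).
$$

By (6) and (9), each term is a bounded real-bilinear function, with values in $\mathcal V$, of two of the variables $V\in\mathcal V$ and $z,z'\in X$. The claim follows. ∎

## 4. The initial perturbation

For $k\ge0$, let $P_k$ be the projection onto frequencies $2^k\le\langle\xi\rangle<2^{k+1}$, and let $P_{\ge k}=\sum_{j\ge k}P_j$. For $W\in L^2_{t,x}$ with bounded support in time, put

$$
T(W)=\int U(-t)W(t)U(t)\,dt .
$$

**Lemma 5.** *Uniformly in the support of $W$,*

$$
\|T(W)P_k\|_{\mathfrak S^3}\lesssim2^{k/2}\|W\|_{L^2_{t,x}},\qquad
\|\Lambda P_{\ge k+2}T(W)P_k\|_{\mathfrak S^2}\lesssim2^k\|W\|_{L^2_{t,x}}. \tag{12}
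$$

*Proof.* For a fixed time support, $T(W)P_k\in\mathfrak S^2$ depends continuously on $W\in L^2_{t,x}$. By approximation we may assume that $W$ is bounded and compactly supported.

For the first bound we may also assume $W\ge0$, by linearity. Then $T=T(W)$ is bounded and nonnegative. By (3) with $C=T^2$,

$$
\|TP_k\|_{\mathfrak S^3}^3\le\operatorname{Tr}P_kT^3P_k=\iint W\,|U(t)TP_k|^2\,dx\,dt\le\|W\|_{L^2_{t,x}}\|UTP_k\|_{L^4_{t,x}}^2 .
$$

Now $U(t)TP_k=\int U(t-s)W(s)Y_b(s)\,ds$, where $b$ is the symbol of $P_k$. Since $\|b\|_4^2\lesssim2^{3k/2}$, Lemma 3 and HLS give

$$
\|UTP_k\|_{L^4_{t,x}}^2\lesssim2^{3k/2}\|W\|_{L^2_{t,x}}^2 .
$$

This proves the first bound.

For the second, the kernel of $T(W)$ in Fourier variables is a constant times $\widehat W(|\eta|^2-|\xi|^2,\xi-\eta)$, where $\widehat W$ is the space-time Fourier transform. Put $\zeta=\xi-\eta$. If $\langle\eta\rangle<2^{k+1}$ and $\langle\xi\rangle\ge2^{k+2}$, then $\langle\xi\rangle\le2|\zeta|$. So the square of the norm is at most a constant times

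$$
\int|\zeta|\int_{|\eta|<2^{k+1}}\big|\widehat W(-2\eta\cdot\zeta-|\zeta|^2,\zeta)\big|^2\,d\eta\,d\zeta .
$$

Integration over the component of $\eta$ along $\zeta$ gives at most $(2|\zeta|)^{-1}\|\widehat W(\cdot,\zeta)\|_2^2$. The other two components range over a disc of area $O(2^{2k})$. Plancherel's theorem finishes the proof. ∎

For $G\in\mathfrak S^2$ and bounded, compactly supported $W$,

$$
\iint W\rho(UP_jGP_kU^*)\,dx\,dt=\operatorname{Tr}\big(P_kT(W)P_jG\big).
$$

Thus (12) gives by duality, taking $j=k$ and $G=AA^*$ for the first estimate,

$$
\|UP_kA\|_{L^4_{t,x}}\lesssim2^{k/4}\|P_kA\|_{\mathfrak S^3}\qquad(A\in\mathfrak S^3), \tag{13}
$$

$$
\|\rho(UP_jGP_kU^*)\|_{L^2_{t,x}}\lesssim2^{k-j/2}\|P_jGP_k\|_{\mathfrak S^2}\qquad(j\ge k+2). \tag{14}
$$

**Proposition 6.** *Let $A,A':[0,\infty)\to\mathfrak S^3$ be continuous paths with finite $\|\cdot\|_{\rm var}$. Put $u(t)=U(t)\Lambda^{-1}A(t)$ and $u'(t)=U(t)\Lambda^{-1}A'(t)$. Then $|u|,|u'|\in L^4_{t,x}$, and*

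$$
\|\rho(uu'^*)\|_{\mathcal V}\lesssim\|A\|_{\rm var}\|A'\|_{\rm var}.
$$

*Proof. Step 1: step functions.* First let $A$ and $A'$ be step functions with $J$ and $J'$ steps, whose values $A_m$ and $A'_{m'}$ lie in the unit ball of $\mathfrak S^3$. We claim that

$$
\|u\|_{L^4_{t,x}}\lesssim J^{1/4},\qquad\|\rho(uu'^*)\|_{\mathcal V}\lesssim(JJ')^{3/8}. \tag{15}
$$

Put $u_j=P_ju$ and $u'_k=P_ku'$. By (3) with $C=A_mA_m^*$, we have $\sum_j\|P_jA_m\|_{\mathfrak S^3}^3\le1$. Applying (13) on each step therefore gives

$$
\sum_j2^j\|u_j\|_{L^4_{t,x}}^4\lesssim\sum_m\sum_j\|P_jA_m\|_{\mathfrak S^3}^4\le J, \tag{16}
$$

and likewise for $u'$. In particular $\sum_j\|u_j\|_{L^4_{t,x}}\lesssim J^{1/4}$, which proves the first claim. It also shows that $\rho(uu'^*)$ is the sum of the terms $r_{j,k}=\rho(u_ju_k'^*)$, with absolute convergence in $L^2_{t,x}$.

By symmetry it suffices to treat $j\ge k$. Fix $\ell\ge0$ and write $j=k+\ell$. The spatial Fourier transform of $r_{j,k}$ is supported where $\langle\xi\rangle\lesssim2^j$. Since $\sum_{2^j\gtrsim\langle\xi\rangle}2^{-j}\lesssim\langle\xi\rangle^{-1}$, the Cauchy–Schwarz inequality at each $\xi$ gives

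$$
\Big\|\sum_kr_{k+\ell,k}\Big\|_{\mathcal V}^2\lesssim\sigma_\ell:=\sum_k2^{k+\ell}\|r_{k+\ell,k}\|_{L^2_{t,x}}^2 .
$$

We bound $\sigma_\ell$ in two ways. By Hölder's inequality and (16),

$$
\sigma_\ell\le2^{\ell/2}\sum_k\Big(2^{j/2}\|u_j\|_{L^4_{t,x}}^2\Big)\Big(2^{k/2}\|u_k'\|_{L^4_{t,x}}^2\Big)\lesssim2^{\ell/2}(JJ')^{1/2}.
$$

For $\ell\ge2$, apply (14) to $G=\Lambda^{-1}A_mA_{m'}'^*\Lambda^{-1}$ for each pair of steps. Since $\|A_mA_{m'}'^*\|_{\mathfrak S^2}\le1$,

$$
\sigma_\ell\lesssim2^{-\ell}\sum_{m,m'}\sum_k\|P_{k+\ell}A_mA_{m'}'^*P_k\|_{\mathfrak S^2}^2\le2^{-\ell}JJ'.
$$

The geometric mean of the two bounds is $\sigma_\ell\lesssim2^{-\ell/4}(JJ')^{3/4}$. For $\ell\le1$ this follows from the first bound alone. Summing $\sigma_\ell^{1/2}$ over $\ell$ proves (15).

*Step 2: general paths.* Normalize $\|A\|_{\rm var}=\|A'\|_{\rm var}=1$. Fix $n\ge0$. Starting from $t_0=0$, let $t_{i+1}$ be the first time after $t_i$ at which $\|A(t)-A(t_i)\|_{\mathfrak S^3}=2^{-n}$, or $\infty$ if there is none. There are at most $4^n$ finite times $t_{i+1}$. The step function $A^{(n)}$ equal to $A(t_i)$ on $[t_i,t_{i+1})$ is uniformly within $2^{-n}$ of $A$. Hence

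$$
A=A^{(0)}+\sum_{n\ge1}\big(A^{(n)}-A^{(n-1)}\big),
$$

where the $n$-th term has $O(4^n)$ steps and values of norm $O(2^{-n})$. Expand $A'$ in the same way. By (15), the resulting series for $u$ and $u'$ converge in $L^4_{t,x}$, and

$$
\|\rho(uu'^*)\|_{\mathcal V}\lesssim\sum_{n,n'\ge0}2^{-n-n'}\,4^{3(n+n')/8}=\sum_{n,n'\ge0}2^{-(n+n')/4}<\infty.\qquad∎
$$

Now let $\varepsilon=\|Q_0\|_{\mathcal H^{1/2,3/2}}$. By the polar decomposition, $\Lambda Q_0\Lambda=A_0A_0'^*$ with $\|A_0\|_{\mathfrak S^3}=\|A_0'\|_{\mathfrak S^3}=\varepsilon^{1/2}$. Take

$$
A=\Lambda\Omega_V\Lambda^{-1}A_0,\qquad A'=\Lambda\Omega_{\bar V}\Lambda^{-1}A_0' .
$$

Then $uu'^*=U_VQ_0U_{\bar V}^*$. By Lemma 2(i) and Proposition 6, the density $\mathcal M(V)=\rho(U_VQ_0U_{\bar V}^*)$ exists and satisfies

$$
\|\mathcal M(V)\|_{\mathcal V}\lesssim\varepsilon,\qquad\|\mathcal M(V_1)-\mathcal M(V_2)\|_{\mathcal V}\lesssim\varepsilon\|V_1-V_2\|_{\mathcal V}. \tag{17}
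$$

## 5. Proof of the theorem

### The fixed point

Since $|Y|$ and $|Y'|$ are constant, (11) gives

$$
\|\mathcal Lg(t)\|_2\lesssim\int_0^t\|g(s)\|_2\,ds .
$$

By Gronwall's lemma, $1+\mathcal L$ is therefore injective on $L^2([0,T]\times\mathbb R^3)$ for every $T$. The operator $\mathcal L$ commutes with spatial translations, and hence so does the bounded operator $(1+\mathcal L)^{-1}$. Applying it to differences $\delta_hg$ shows that it is bounded on $\mathcal V$. Convolution with $w$ is also bounded on $\mathcal V$.

By Proposition 4, the equation $g=\rho(Q_{w*g})$ is equivalent, for small $g\in\mathcal V$, to

$$
g=\Phi(g):=(1+\mathcal L)^{-1}\big(\mathcal M(w*g)+\mathcal N(w*g)\big).
$$

On a small ball $\|g\|_{\mathcal V}\le r$, Proposition 4 and (17) show that $\|\Phi(g)\|_{\mathcal V}\le C(\varepsilon+r^2)$ and that $\Phi$ has Lipschitz constant at most $C(\varepsilon+r)$. Choose $r$ small, and then $\varepsilon_0$ small. Then $\Phi$ is a contraction of this ball into the ball of radius $r/2$.

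Let $g$ be its fixed point and put $V=w*g$. Then $\rho(Q_V)=g\in\mathcal V$, and $Q=Q_V$ solves (1) by Lemma 2(ii).

### Continuity and scattering

Put $\omega=\Lambda\Omega_V\Lambda^{-1}$ and $G=\Lambda(\Omega_V-1)\gamma_f\Lambda$. Define $\omega'$ and $G'$ in the same way from $\bar V$ and $\bar f$. Then

$$
\Lambda\,U(-t)Q(t)U(t)\,\Lambda=\omega\,(\Lambda Q_0\Lambda)\,\omega'^*+G\,\omega'^*+G'^* .
$$

By Lemma 2(i), $\omega$ and $\omega'$ are norm continuous on $L^2$ and have limits at infinity. Also $\Lambda Q_0\Lambda\in\mathfrak S^{3/2}$, and conjugation by $U(t)$ is strongly continuous on $\mathfrak S^2$. So it suffices to show that $G$ is continuous in $\mathfrak S^2$ and converges in $\mathfrak S^3$. The same argument applies to $G'$.

Let $c=\langle\xi\rangle f$. It is bounded, and $\|c\|_2^2\le\|\langle\xi\rangle^2f\|_\infty\|f\|_1$. By (10), $G=-i\Lambda(K_1+K_2)\Lambda^{-1}$, where

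$$
K_1(t)=\int_0^tU(-s)V(s)Y_c(s)\,ds,\qquad K_2(t)=\int_0^tU(-s)V(s)z_c(s)\,ds .
$$

The path $K_1$ is continuous in $B_2$, because $\|V(s)Y_c(s)\|_{B_2}\lesssim\|c\|_2\|V(s)\|_{H^{1/2}}$. By Lemma 1,

$$
\|K_2(t)-K_2(s)\|_{B_2}\lesssim\|1_{[s,t]}V\|_{\mathcal V}\|z_c\|_X .
$$

Hence (5) shows that $G$ is continuous in $\mathfrak S^2$, and that $\Lambda K_2\Lambda^{-1}$ converges in $\mathfrak S^2$ as $t\to\infty$.

It remains to treat $K_1$ at infinity. Splitting $\Lambda=\Lambda(1-P_{\ge k+2})+\Lambda P_{\ge k+2}$ and using both parts of (12) gives $\|\Lambda T(W)P_k\|_{\mathfrak S^3}\lesssim2^k\|W\|_{L^2_{t,x}}$. Also $\|P_k\gamma_f\Lambda\|\lesssim2^{-3k/2}$. With $W=1_{[s,t]}V$ we obtain

$$
\|\Lambda(K_1(t)-K_1(s))\Lambda^{-1}\|_{\mathfrak S^3}=\|\Lambda T(W)\gamma_f\Lambda\|_{\mathfrak S^3}\lesssim\sum_{k\ge0}2^{-k/2}\,\|1_{[s,t]}V\|_{L^2_{t,x}} .
$$

This tends to zero as $s,t\to\infty$, so $G$ converges in $\mathfrak S^3$.

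### Uniqueness

Let $Q^\sharp$ be any solution in the stated class. Put $g^\sharp=\rho(Q^\sharp)$ and $g^\sharp_T=1_{[0,T]}g^\sharp$. Suppose that $\|g^\sharp_T\|_{\mathcal V}\le r$.

Since $Q^\sharp\in C_t\mathcal H^{1/2,2}$, the corresponding path $\Gamma$ is norm continuous on both $H^{\pm1/2}$. Lemma 2(ii) gives $Q^\sharp=Q_{w*g^\sharp_T}$ on $[0,T]$. Taking densities and using the injectivity of $1+\mathcal L$ on $[0,T]$, we find

$$
g^\sharp_T=1_{[0,T]}\Phi(g^\sharp_T).
$$

The same reasoning applies to $1_{[0,T]}g$. As $1_{[0,T]}\Phi$ is a contraction, $g^\sharp=g$ on $[0,T]$. Hence $Q^\sharp=Q$ there, and $\|g^\sharp_T\|_{\mathcal V}\le r/2$.

The function $T\mapsto\|g^\sharp_T\|_{\mathcal V}$ is continuous and vanishes at $0$, and we have just shown that it takes no value in $(r/2,r]$. So it never exceeds $r/2$, and $Q^\sharp=Q$ for all times. ∎
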